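\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\nab}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}

\title{On a compressible mixed-flow model for superconducting vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mean-field equation $\p_t v=\la\nab\div v+(-\al v+\be v^\perp)\curl v$ for the supercurrent of Ginzburg--Landau vortices in the plane, together with its version with pinning and forcing. In the mixed-flow case $\al>0$, $\be\ne0$, global existence for $\la>0$ and local existence for $\la=0$ were left open by Duerinckx and by Duerinckx and Serfaty. We settle both problems. For $\la>0$, smooth solutions of any size are global, and vortex-sheet data generate global solutions whose vorticity becomes instantaneously bounded. For $\la=0$, the equation reduces to a scalar conservation law. It is locally well-posed, and finite-time blow-up occurs for every $\be\neq0$. We also prove convergence at rate $\la$ as $\la\to0$, on the whole lifespan of the limit.
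\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

A type-II superconductor in a magnetic field is pierced by vortices. They repel one another, are attracted by impurities, and are pushed by the applied current. Their motion is damped, but it also has a component perpendicular to the force, which accounts for the Hall effect. When the vortices are numerous, they are described by a supercurrent $v(t,x)\in\R^2$, whose curl is the vortex density. We consider the following equation for $v$:
\begin{equation}\label{eq:PDE}
\begin{cases}
\p_t v=\la\nab\big(a^{-1}\div(av)\big)+(\curl v)\,M(\Psi+v), & (t,x)\in(0,\infty)\times\R^2,\\
v|_{t=0}=v_0.
\end{cases}
\end{equation}
Here $a=e^h$ is the pinning weight, $\Psi$ is a given forcing, and
\[
M=-\al\Id+\be J,\qquad \al>0,\quad\be\in\R,
\]
where $JX=X^\perp=(-X_2,X_1)$. The case $\be=0$ is called \emph{parabolic}, and the case $\be\ne0$ \emph{mixed-flow}. Throughout, we write
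\[
\om=\curl v,\qquad \zeta=\div(av),\qquad u=\Psi+v .
\]
The parameter $\la$ compares $|\log\ep|$, where $\ep$ is the size of a vortex core, with the number $N$ of vortices.

\underline{$\la=\infty$}: The dilute regime $N\ll|\log\ep|$. The first term of \eqref{eq:PDE} is replaced by a pressure enforcing $\zeta=0$. We do not treat this case.

\underline{$0<\la<\infty$}: The critical regime $N\simeq|\log\ep|$. The supercurrent is compressible, and only its divergence diffuses.

\underline{$\la=0$}: Formally, the nondilute regime $N\gg|\log\ep|$. The equation degenerates into a first-order system.

\subsection{Related works}

The incompressible parabolic model was proposed in \cite{CRS,E}. Its vorticity solves $\dot\om=-\al\om^2$ along trajectories, so that $\om\le(\al t)^{-1}$. This bound underlies the existence theory for measure data in \cite{LZ,SV}.

The compressible equation, with $h=0$ and $\Psi=0$, was derived from the Ginzburg--Landau equation by Serfaty \cite{S}, who also proved local existence for $\la>0$. Duerinckx and Serfaty \cite{DS} included pinning and forcing. In the parabolic case, they also derived the equation with $\la=0$ in a weakly nondilute regime. These derivations use a modulated energy, and hold as long as the limit equation has a regular solution.

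The closest work to ours is that of Duerinckx \cite{D}. For $\be=0$ and $\la>0$, he proves global existence for vortex-sheet data and propagation of regularity. For $\be=\la=0$, global well-posedness is obtained in an appendix written with Fischer, using that $u$ remains a scalar multiple of $u|_{t=0}$. Two problems remained when $\be\ne0$.
\begin{enumerate}
\item For $\la>0$, solutions were only known locally in time, even for smooth data and $h=0$, $\Psi=0$ \cite[Theorems 1 and 2]{D}.
\item For $\la=0$, local existence itself is stated as an open problem before \cite[Theorem 2]{D}. For this reason, the limit equation in the nondilute mixed-flow regime is described as unclear after \cite[Theorem 2]{DS}.
\end{enumerate}
Both difficulties come from the same term. When $h=0$ and $\Psi=0$, the vorticity solves
\begin{equation}\label{eq:ODEintro}
\dot\om=-\al\om^2+\be\om\zeta
\end{equation}
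along trajectories, while the source in the equation for $\zeta$ contains $\nab\om$. For $\la>0$, the term $\be\om\zeta$ destroys the maximum principle. For $\la=0$, it causes the loss of a derivative in the energy estimates.

\subsection{Main results}

We assume throughout that $h,\Psi\in C_b^\infty(\R^2)$, with no decay at infinity. Since $\om$ has nonzero mass, $v$ is not square integrable, and we measure it against a reference field as in \cite{D}.

\begin{mydef}\label{def:solutions}
A \emph{smooth datum} is a field $\bar v\in C_b^\infty$ with $\curl\bar v\in\PP\cap H^\infty$ and $\div(a\bar v)\in H^\infty$. A \emph{vortex-sheet datum} is a field $v_0\in\bar v+L^2$, for some smooth datum $\bar v$, such that $\curl v_0\in\PP$.

A \emph{smooth solution} on $[0,T)$ is a classical solution of \eqref{eq:PDE} with smooth datum $v_0$, such that $v-v_0\in C^1([0,T);H^k)$ for all $k$.

For $\la>0$, a field $v$ is a \emph{weak solution} if
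\begin{enumerate}
\item $\om(t)$ is a probability density for a.e.\ $t>0$,
\item $v-v_0\in L^\infty(0,T;L^2)$ and $\zeta^2+\om|v|^2\in L^1((0,T)\times\R^2)$ for all $T>0$,
\item for all $\varphi\in C_c^\infty([0,\infty)\times\R^2;\R^2)$,
\[
\int_0^\infty\!\!\int\big[v\cdot\p_t\varphi-\la a^{-1}\zeta\div\varphi+\om Mu\cdot\varphi\big]\,dt=-\int v_0\cdot\varphi(0).
\]
\end{enumerate}
\end{mydef}

For instance, if $\nab h$ has compact support and $\om_0\in\PP\cap C_c^\infty$, then $\nab^\perp\Delta^{-1}\om_0$ is a smooth datum. Our first theorem solves the first problem. There is no restriction on the size of the data or on $\be/\al$.

\begin{thm}[Global existence]\label{thm:global}
Let $\la>0$, $\al>0$ and $\be\in\R$.
\begin{enumerate}
\item (global regularity) Every smooth datum generates a unique smooth solution of \eqref{eq:PDE} on $[0,\infty)$.
\item (vortex sheets) Every vortex-sheet datum generates a weak solution such that, for all $T>0$,
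\begin{equation}\label{eq:smoothing}
\|\om(t)\|_{L^\infty}+\|\zeta(t)\|_{L^\infty}+\|v(t)\|_{L^\infty}^2\le\frac Ct,\qquad0<t\le T .
\end{equation}
The constant depends only on $T,\la,\al,\be,h,\Psi,\bar v$ and on an upper bound for $\|v_0-\bar v\|_{L^2}$.
\end{enumerate}
\end{thm}

\begin{remark}
The mean-field limit in the critical mixed-flow regime holds on any time interval on which the limit is regular, see \cite[Theorem 2 and Section 1.3.1]{S} and \cite{DS}. For smooth data, Theorem~\ref{thm:global} provides this regularity on every bounded interval.
\end{remark}

For $\la>0$, uniqueness is proved in \cite[Theorem 3]{D} for Lipschitz solutions. We extend it to solutions with bounded vorticity.

\begin{prop}[Weak-strong uniqueness]\label{prop:uniqueness}
In Theorem~\ref{thm:global}, assume further that $\curl v_0\in L^\infty$ and $\nab(v_0-\bar v)\in L^4$, and let $T>0$. Then the solution constructed there has vorticity in $L^\infty((0,T)\times\R^2)$. Any weak solution with the same datum and with vorticity in $L^2((0,T)\times\R^2)$ coincides with it on $(0,T)$.
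\end{prop}

We turn to the second problem. Set $u_0=\Psi+v_0$.

\begin{thm}[Local well-posedness of the degenerate equation]\label{thm:degenerate}
Let $\la=0$, $\al>0$, $\be\in\R$, and let $v_0$ be a smooth datum. There exist $T_*\in(0,\infty]$ and a smooth solution of \eqref{eq:PDE} on $[0,T_*)$, such that $\nab v$ is unbounded if $T_*<\infty$. It is given by $v=e^{wM}u_0-\Psi$, where $w$ solves the scalar conservation law
\begin{equation}\label{eq:SCL}
\p_tw=\curl\big(e^{wM}u_0-\Psi\big),\qquad w|_{t=0}=0 .
\end{equation}
For each $T<T_*$, it is the only solution in $W^{1,\infty}((0,T)\times\R^2)$.
\end{thm}

In contrast with the parabolic case, $T_*$ can be finite. For a family of radial data, we determine exactly when this happens.

\begin{thm}[Blow-up threshold]\label{thm:blowup}
Let $\la=0$, $h=0$, $\Psi=0$ and $\be\ne0$. Let $\om_0\in\PP\cap C_c^\infty$ be radial, let $\kappa\in\R$ satisfy $\be\kappa<\al$, and set $v_0=(\nab^\perp+\kappa\nab)\Delta^{-1}\om_0$. Then
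\[
T_*<\infty\quad\Longleftrightarrow\quad\be^2+2\al\be\kappa>\al^2,
\]
and in that case $\sup_{t<T_*}\|\om(t)\|_{L^\infty}=\infty$.
\end{thm}

\begin{remark}
The divergence-free data of this family, $\kappa=0$, blow up if and only if $|\be|>\al$. For any $\be\ne0$, blow-up occurs in the nonempty range $(\al^2-\be^2)/(2\al)<\be\kappa<\al$.
\end{remark}

Our last result shows that the degenerate equation is the high-density limit of the critical one.

\begin{thm}[The limit $\la\to0$]\label{thm:limit}
Let $v_0$ be a smooth datum. Let $v^\la$ and $v^0$ be the solutions of Theorems~\ref{thm:global} and~\ref{thm:degenerate}, and let $T<T_*$. There exists $\la_0>0$ such that, for all $k\ge0$ and $0<\la\le\la_0$,
\[
\sup_{0\le t\le T}\|v^\la(t)-v^0(t)\|_{H^k}\le C_{k,T}\,\la .
\]
\end{thm}

\begin{remark}
For the data which blow up in Theorem~\ref{thm:blowup}, it follows that $\sup_{t\le T_*}t\|\om^\la(t)\|_{L^\infty}\to\infty$ as $\la\to0$. Thus the bound on the vorticity in \eqref{eq:smoothing} must depend on $\la$ when $\be\ne0$. When $\be=0$, it does not \cite[Theorem 1]{D}.
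\end{remark}

Let us describe the two main ideas. For Theorem~\ref{thm:global}, we still compare $\om$ with the barrier $(\al t)^{-1}$, but in an integral sense. Although \eqref{eq:ODEintro} allows $\om$ to cross the barrier, the excess is controlled in $L^2_{t,x}$ by the energy dissipation. On each interval $[t/2,t]$, we thus obtain a bound on the full gradient of $v-\bar v$ in $L^2_{t,x}$, as if the equation were viscous. We then argue as for the two-dimensional Navier--Stokes equations \cite{La}.

For Theorem~\ref{thm:limit}, we solve $\p_tw-\la\Delta w=\om$ and write $u+\la\nab^\perp w=e^{wM}(u_0+\eta)$. Then $w$ solves an inviscid conservation law, while $\eta$ solves a heat equation whose source carries a factor $\la$. This recovers the lost derivative uniformly in $\la$.

\subsection{Possible extensions}

\paragraph{The nondilute mean-field limit.}
Theorem~\ref{thm:limit} gives regularity estimates which are uniform in $\la$, as a modulated energy argument requires. We do not carry out the vortex analysis needed to derive the degenerate mixed-flow equation directly from the Ginzburg--Landau equation.

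\paragraph{Beyond smooth solutions.}
We do not identify the limit of $v^\la$ after the time $T_*$. Uniqueness for general vortex-sheet data is also not addressed here.

\bigskip
\textbf{Notations and functional settings.} Function spaces and integrals are on $\R^2$ unless otherwise stated. We write $\PP$ for the probability measures, $H^\infty=\bigcap_kH^k$, and $C_b^\infty$ for the smooth functions which are bounded together with all their derivatives. We set $\curl X=\p_1X_2-\p_2X_1=-\div X^\perp$ and $\nab^\perp=J\nab$. Sobolev norms are normalized by $\|f\|_{H^{k+1}}^2=\|f\|_{H^k}^2+\|\nab f\|_{H^k}^2$. The letters $c,C$ denote positive constants, whose dependence is specified in each section.

\section{Global existence and weak-strong uniqueness}

In this section, $\la>0$. We first prove \eqref{eq:smoothing} for smooth solutions, and then deduce Theorem~\ref{thm:global} and Proposition~\ref{prop:uniqueness}.

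\subsection{Smooth solutions}

Fix a smooth datum $\bar v$, and set $z=v-\bar v$, $\bar\om=\curl\bar v$, $\bar\zeta=\div(a\bar v)$. The velocity of the vortices is
\[
b=JMu=-\al u^\perp-\be u .
\]
Applying $\curl$ and $\div(a\,\cdot)$ to \eqref{eq:PDE} gives
\begin{align}
\p_t\om+\div(\om b)&=0,\label{eq:omega}\\
\p_t\zeta-\la\Delta\zeta&=\div\big(a\om Mu-\la\zeta\nab h\big).\label{eq:zeta}
\end{align}
For a smooth solution, $b$ is bounded and Lipschitz, so $\om(t)$ remains a probability density. This also holds when $\la=0$. Moreover,
\[
\div b=\al\om-F,\qquad F=\be\big(a^{-1}\zeta-v\cdot\nab h+\div\Psi\big)-\al\curl\Psi .
\]
Hence there is $K>0$, depending only on $\al,\be,h,\Psi,\bar v$, such that
\begin{equation}\label{eq:F}
\p_t\om+b\cdot\nab\om=\om(F-\al\om),\qquad|F|\le K\big(1+|\zeta|+|z|\big).
\end{equation}
Since $\curl z=\om-\bar\om$ and $\div z=a^{-1}(\zeta-\bar\zeta)-z\cdot\nab h$, the Calder\'on--Zygmund inequality gives
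\begin{equation}\label{eq:divcurl}
\|\nab z\|_{L^p}\le Cp\,\big(1+\|\om\|_{L^p}+\|\zeta\|_{L^p}+\|z\|_{L^p}\big),\qquad2\le p<\infty .
\end{equation}
The following continuation criterion is proved in the appendix.

\begin{lemma}\label{lem:local}
A smooth datum $v_0\in\bar v+H^\infty$ generates a unique smooth solution on a maximal interval $[0,T_\la)$. If $T_\la<\infty$, then $\|z\|_{L^2}+\|z\|_{L^\infty}+\|\om\|_{L^\infty}+\|\zeta\|_{L^\infty}$ is unbounded as $t\to T_\la$.
\end{lemma}

Until the end of Section~\ref{sec:regularization}, $v$ is such a solution, $T>0$ is fixed, and all times belong to $[0,T]\cap[0,T_\la)$. Constants depend only on $T,\la,\al,\be,h,\Psi,\bar v$ and on an upper bound for $\|z(0)\|_{L^2}$.

We recall the energy estimate of \cite{D}. Multiplying \eqref{eq:PDE} by $az$ gives
\[
\frac12\frac d{dt}\int a|z|^2=-\la\int a^{-1}\zeta(\zeta-\bar\zeta)+\int a\om\,Mu\cdot(u-\Psi-\bar v).
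\]
Since $Mu\cdot u=-\al|u|^2$ and $\int\om=1$, Young's inequality yields
\begin{equation}\label{eq:energy0}
\frac d{dt}\int a|z|^2+\la\int a^{-1}\zeta^2+\al\int a\om|u|^2\le\la\int a^{-1}\bar\zeta^2+\frac{\al^2+\be^2}{\al}\big\|a|\Psi+\bar v|^2\big\|_{L^\infty}.
\end{equation}
In particular,
\begin{equation}\label{eq:energy}
\|z(t)\|_{L^2}^2+\int_0^t\!\!\int\big(\zeta^2+\om|u|^2\big)\le C .
\end{equation}

\subsection{A barrier for the vorticity}

The estimate \eqref{eq:energy} controls $\div z$ in $L^2_{t,x}$, but not $\curl z$. To control the curl, we truncate $\om$ at a moving level which is a supersolution of the underlying ODE. Such truncations are used in \cite[Section 3.1]{CE} to obtain pointwise barriers for entropy solutions of a Coulomb flow. Here there is no pointwise barrier, and we use a logarithmic entropy in order to keep a quadratic dissipation.

\begin{lemma}\label{lem:barrier}
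Let $\tau=(\al\|\om(0)\|_{L^\infty})^{-1}$ and $\theta(t)=\al^{-1}\big(K+(t+\tau)^{-1}\big)$. Then
\begin{equation}\label{eq:excess}
\int_0^t\!\!\int(\om-\theta)_+^2\le C .
\end{equation}
Consequently, the function $g=1+\|\om\|_{L^2}^2+\|\zeta\|_{L^2}^2$ satisfies
\begin{equation}\label{eq:g}
\int_s^tg\le C+\frac2\al\log\frac{t+\tau}{s+\tau},\qquad0\le s\le t .
\end{equation}
\end{lemma}

\begin{proof}
Consider the $C^1$ function
\[
\Phi(\om,\theta)=\Big(\om\log\frac\om\theta-\om+\theta\Big)\mathbf 1_{\om>\theta}.
\]
It satisfies $\om\p_\om\Phi-\Phi=(\om-\theta)_+$ and $\p_\theta\Phi=-(\om-\theta)_+/\theta$. Since $\om$ vanishes at infinity, $\Phi(\om,\theta)$ has compact support in $x$, and \eqref{eq:omega} gives
\[
\frac d{dt}\int\Phi(\om,\theta)=-\int(\om-\theta)_+\Big(\al\om-F+\frac{\dot\theta}\theta\Big).
\]
Our choice of $\theta$ ensures $\dot\theta/\theta\ge-(t+\tau)^{-1}=K-\al\theta$. By \eqref{eq:F},
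\begin{align*}
\frac d{dt}\int\Phi(\om,\theta)&\le-\al\int(\om-\theta)_+^2+K\int(\om-\theta)_+\big(|\zeta|+|z|\big)\\
&\le-\frac\al2\int(\om-\theta)_+^2+C\int\big(\zeta^2+|z|^2\big).
\end{align*}
The function $\Phi(\om,\theta)$ is nonnegative and vanishes at $t=0$, so \eqref{eq:excess} follows from \eqref{eq:energy}. Finally, $\om^2\le2\theta\om+(\om-\theta)_+^2$ and $\int\om=1$, which gives \eqref{eq:g}.
\end{proof}

\subsection{Instantaneous regularization}\label{sec:regularization}

The bound \eqref{eq:g} is critical for the parabolic scaling. The next lemma turns it into a subcritical one.

\begin{lemma}\label{lem:L4}
The function $Y=1+\|\om\|_{L^4}^4+\|\zeta\|_{L^4}^4$ satisfies
\begin{equation}\label{eq:Y}
\dot Y+cY^{4/3}\le CgY .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Estimates on the supercurrent.} We use the Gagliardo--Nirenberg inequalities
\begin{gather*}
\|f\|_{L^q}\le C_q\|f\|_{L^2}^{2/q}\|\nab f\|_{L^2}^{1-2/q}\qquad(2\le q<\infty),\\
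\|f\|_{L^4}\le C\|f\|_{L^2}^{2/3}\|\nab f\|_{L^4}^{1/3},\qquad\|f\|_{L^\infty}\le C\|f\|_{L^2}^{1/3}\|\nab f\|_{L^4}^{2/3}.
\end{gather*}
By \eqref{eq:divcurl} and \eqref{eq:energy}, we have $\|\nab z\|_{L^2}^2\le Cg$ and $\|\nab z\|_{L^4}\le CY^{1/4}+C\|\nab z\|_{L^4}^{1/3}$. Therefore
\begin{equation}\label{eq:z}
\|z\|_{L^4}^4\le Cg,\quad\|\nab z\|_{L^4}\le CY^{1/4},\quad\|z\|_{L^4}\le CY^{1/12},\quad\|z\|_{L^\infty}\le CY^{1/6}.
\end{equation}

\bigbreak
\textbf{Evolution of the $L^4$ norms.} Set $D=\int\om^5+\int|\nab(\zeta^2)|^2$. From \eqref{eq:omega}--\eqref{eq:F} and Young's inequality,
\begin{align*}
\frac d{dt}\int\om^4&=-3\int\om^4(\al\om-F)\le-2\al\int\om^5+CY+C\int\big(|\zeta|^5+|z|^5\big),\\
\frac d{dt}\int\zeta^4&=-3\la\int|\nab(\zeta^2)|^2+6\int\zeta\nab(\zeta^2)\cdot\big(\la\zeta\nab h-a\om Mu\big)\\
&\le-2\la\int|\nab(\zeta^2)|^2+CY+C\int\zeta^2\om^2|z|^2 .
\end{align*}
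The three remaining integrals are bounded as follows:
\begin{align*}
\int|z|^5&\le\|z\|_{L^4}^4\|z\|_{L^\infty}\le CgY,\\
\int|\zeta|^5&\le\|\zeta\|_{L^2}\|\zeta^2\|_{L^4}^2\le C(gY)^{1/2}D^{1/2},\\
\int\zeta^2\om^2|z|^2&\le\|\zeta^2\|_{L^{10}}\|\om\|_{L^5}^2\|z\|_{L^4}^2\le CY^{1/10}D^{4/5}\|z\|_{L^4}^2\le C(gY)^{1/5}D^{4/5}.
\end{align*}
The last step uses $\|z\|_{L^4}^{10}=\|z\|_{L^4}^4\|z\|_{L^4}^6\le CgY^{1/2}$. Young's inequality now gives
\[
\dot Y+cD\le CgY .
\]

\bigbreak
\textbf{Lower bound on the dissipation.} Since $\om$ is a probability density, H\"older's inequality gives $\int\om^4\le D^{3/4}$. Since $\zeta=\bar\zeta+\div(az)$,
\[
\int\zeta^4=\int\zeta^3\bar\zeta-\frac32\int a\zeta\,z\cdot\nab(\zeta^2)\le CY^{3/4}+C\|\zeta\|_{L^4}\|z\|_{L^4}D^{1/2}.
\]
By \eqref{eq:z}, we get $Y\le CY^{3/4}+D^{3/4}+CY^{1/3}D^{1/2}$. Hence $Y^{4/3}\le C(1+D)$. As $gY\ge1$, this proves \eqref{eq:Y}.
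\end{proof}

\begin{prop}\label{prop:apriori}
The estimate \eqref{eq:smoothing} holds, and $\|z(t)\|_{W^{1,4}}\le Ct^{-3/4}$. Moreover,
\begin{equation}\label{eq:bounded}
\|z(t)\|_{W^{1,4}}+\|\om(t)\|_{L^\infty}+t^{1/4}\|\zeta(t)\|_{L^\infty}\le C',
\end{equation}
where $C'$ depends in addition on upper bounds for $\|\om(0)\|_{L^\infty}$ and $Y(0)$.
\end{prop}

\begin{proof}
By \eqref{eq:Y}, $\frac d{dt}Y^{-1/3}\ge c-CgY^{-1/3}$. By \eqref{eq:g}, $\int_{t/2}^tg\le C$ independently of $\tau$. Integrating on $[t/2,t]$, we find $Y(t)^{-1/3}\ge ct$, that is
\[
Y(t)\le Ct^{-3}.
\]
With \eqref{eq:z}, this gives the bounds on $\|z\|_{W^{1,4}}$ and $\|v\|_{L^\infty}$.

Next, we apply Duhamel's formula to \eqref{eq:zeta} on $[t/2,t]$. Writing $\bar Y=\sup_{[t/2,t]}Y$,
\begin{align}
\|\zeta(t)\|_{L^\infty}&\le Ct^{-1/4}\|\zeta(t/2)\|_{L^4}+C\int_{t/2}^t(t-s)^{-3/4}\big(\|\om\|_{L^4}\|u\|_{L^\infty}+\|\zeta\|_{L^4}\big)\,ds\nonumber\\
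&\le Ct^{-1/4}\bar Y^{1/4}+Ct^{1/4}\bar Y^{5/12}.\label{eq:duhamel}
\end{align}
Thus $\|\zeta(t)\|_{L^\infty}\le C/t$, and $|F|\le C_1/t$ by \eqref{eq:F}. Along the trajectories of $b$, the vorticity is then a subsolution of $\dot y=y(C_1/t-\al y)$. The function $(1+C_1)/(\al t)$ solves this ODE and is infinite at $t=0$, so it bounds $\om$. This completes the proof of \eqref{eq:smoothing}.

Finally, \eqref{eq:g} with $s=0$ gives $\int_0^tg\le C'$, so $Y\le C'$ by \eqref{eq:Y}. The bounds on $z$ and $\zeta$ in \eqref{eq:bounded} follow from \eqref{eq:z} and \eqref{eq:duhamel}. They give $\int_0^t\|F\|_{L^\infty}\le C'$, and the bound on $\om$ follows from \eqref{eq:F}.
\end{proof}

\subsection{Construction of global solutions}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
\textbf{Smooth data.} Take $\bar v=v_0$. If $T_\la$ were finite, \eqref{eq:energy} and Proposition~\ref{prop:apriori} with $T=T_\la$ would contradict Lemma~\ref{lem:local}.

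\bigbreak
\textbf{Approximation of vortex sheets.} Let $\rho_n=n^2\rho(n\,\cdot)$ be nonnegative mollifiers, and set
\[
v_{0,n}=\bar v+\rho_n*(v_0-\bar v)+\nab^\perp\Delta^{-1}(\rho_n*\bar\om-\bar\om).
\]
Since $|\hat\rho_n(\xi)-1|\le C|\xi|/n$, the last term tends to $0$ in every $H^k$. Moreover, $\curl v_{0,n}=\rho_n*\curl v_0\in\PP$. Thus $v_{0,n}\in\bar v+H^\infty$ is a smooth datum, and $v_{0,n}-v_0\to0$ in $L^2$. The corresponding global solutions $v_n$ satisfy \eqref{eq:energy} and the first part of Proposition~\ref{prop:apriori} uniformly in $n$.

\bigbreak
\textbf{Passage to the limit.} We have $\|\om_nu_n\|_{L^1}^2\le\int\om_n|u_n|^2$. Hence $z_n$ is bounded in $L^\infty(0,T;L^2)$ and $\p_tz_n$ is bounded in $L^2(0,T;H^{-2})$, for every $T$. Along a subsequence, $z_n(t)\rightharpoonup z(t)$ in $L^2$ for all $t\ge0$. Set $v=\bar v+z$.

For $t>0$, the sequence $z_n(t)$ is bounded in $W^{1,4}$. Therefore $v_n(t)\to v(t)$ locally uniformly, while $\om_n(t)\rightharpoonup\om(t)$ and $\zeta_n(t)\rightharpoonup\zeta(t)$ in $L^4$. The bounds \eqref{eq:smoothing} and \eqref{eq:energy} pass to the limit by lower semicontinuity. Furthermore, $\om_nu_n(t)\to\om u(t)$ in distributions and $\|\om_nu_n(t)\|_{L^1}\le Ct^{-1/2}$. The nonlinear term of the weak formulation thus converges by dominated convergence, and the linear terms converge by \eqref{eq:energy}.

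It remains to check that no mass is lost. Let $0\le\chi\le1$ be a smooth cutoff equal to $1$ near $0$, and let $\chi_R=\chi(\cdot/R)$. By \eqref{eq:omega},
\[
\Big|\int\chi_R\,\om_n(t)-\int\chi_R\,\om_n(0)\Big|\le\frac CR\int_0^t\|\om_nu_n\|_{L^1}\le\frac CR .
\]
Letting $n\to\infty$ and then $R\to\infty$ gives $\int\om(t)=1$.
\end{proof}

\subsection{Weak-strong uniqueness}

We follow the method of Yudovich \cite{Y}. The terms due to compressibility are absorbed by the diffusion.

\begin{proof}[Proof of Proposition~\ref{prop:uniqueness}]
Under the additional assumptions, $\om_n(0)$ is bounded in $L^\infty$ and $z_n(0)$ is bounded in $W^{1,4}$. Hence the solution $v$ constructed above satisfies \eqref{eq:bounded}. In particular $\om$ and $b$ are bounded, and \eqref{eq:divcurl} gives
\begin{equation}\label{eq:Lp}
\|\nab z(t)\|_{L^p}\le Cp\,t^{-1/4},\qquad4\le p<\infty .
\end{equation}
In this proof, constants may depend on both solutions, but not on $p$.

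Let $\tilde v$ be another weak solution with $\tilde\om\in L^2((0,T)\times\R^2)$, and set $V=\tilde v-v$. Then $V\in L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^4_{t,x}$, $V(0)=0$, and
\[
\p_tV=\la\nab\big(a^{-1}\div(aV)\big)+\tilde\om MV-(\curl V)\,b^\perp .
\]
The right-hand side belongs to $L^2_tH^{-1}_x+L^{4/3}_{t,x}$, so we may test with $aV$. We have $\tilde\om MV\cdot V\le0$. The identity $(\curl V)\,b^\perp\cdot V=\frac12b\cdot\nab|V|^2-b\cdot(V\cdot\nab)V$ gives
\[
-\int a(\curl V)\,b^\perp\cdot V=\frac12\int\div(ab)|V|^2-\int\div(aV)\,V\cdot b-\int aV\cdot(V\cdot\nab)b .
\]
We absorb $\div(aV)$ into the dissipation $\la\int a^{-1}(\div(aV))^2$. The quantity $E=\int a|V|^2$ then satisfies
\[
\dot E\le CE+C\int|\nab z||V|^2\le CE+C\|\nab z\|_{L^p}\|V\|_{L^4}^{4/p}E^{1-2/p}.
\]
Since $E$ is bounded, \eqref{eq:Lp} yields $\dot E\le p\,\phi\,E^{1-2/p}$ for all $p\ge4$, where $\phi=Ct^{-1/4}(1+\|V\|_{L^4})\in L^1(0,T)$. If $E(s)=0$, we deduce
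\[
E(t)\le\Big(2\int_s^t\phi\Big)^{p/2},\qquad t\ge s .
\]
Letting $p\to\infty$, we get $E(t)=0$ as long as $2\int_s^t\phi<1$. Finitely many such steps cover $[0,T]$.
\end{proof}

\section{The degenerate equation}

In this section, $\la=0$. At each point $x$, equation \eqref{eq:PDE} reads $\p_tu=\om Mu$. The vector $u(t,x)$ therefore stays on the logarithmic spiral $\{e^{\sigma M}u_0(x):\sigma\in\R\}$, and the only unknown is its position on that curve. For $\be=0$ the spiral is a ray, and we recover the structure used by Duerinckx and Fischer \cite{D}.

\subsection{Reduction to a scalar conservation law}

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}]
\textbf{Existence.} For a constant $\sigma\in\R$, set $G(x,\sigma)=\curl(e^{\sigma M}u_0-\Psi)(x)$. By the chain rule, \eqref{eq:SCL} reads
\begin{equation}\label{eq:quasilinear}
\p_tw+\big(JMe^{wM}u_0\big)\cdot\nab w=G(x,w).
\end{equation}
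The coefficients and all their derivatives are bounded when $w$ is bounded, and $G(\cdot,0)=\curl v_0\in H^\infty$. A scalar equation is symmetric hyperbolic. The classical local theory (see \cite{K} and \cite[Chapter 2]{M}) provides a unique maximal solution with $w\in C^1([0,T_*);H^k)$ for all $k$, and $\|w\|_{W^{1,\infty}}$ is unbounded if $T_*<\infty$.

Set $v=e^{wM}u_0-\Psi$. Then $v-v_0=(e^{wM}-\Id)u_0\in C^1([0,T_*);H^k)$ for all $k$. By \eqref{eq:SCL}, $\p_tw=\om$. Hence $\p_tv=\om Mu$, and $v$ is a smooth solution.

\bigbreak
\textbf{Blow-up criterion.} Suppose that $T_*<\infty$ and that $\nab v$ is bounded. Then $w=\int_0^t\om$ is bounded. The velocity in \eqref{eq:quasilinear} is $b=JMu$, whose gradient is bounded, and
\[
(\p_t+b\cdot\nab)\p_iw=-\p_ib\cdot\nab w+(\p_{x_i}G)(x,w)+(\p_\sigma G)(x,w)\,\p_iw .
\]
Gr\"onwall's lemma bounds $\nab w$, which is a contradiction.

\bigbreak
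\textbf{Uniqueness.} Let $v_1,v_2\in W^{1,\infty}((0,T)\times\R^2)$ be two solutions, and set $w_i=\int_0^t\om_i\in L^\infty$. Solving the ODE in time gives $u_i=e^{w_iM}u_0$ and $|u_i|=e^{-\al w_i}|u_0|$ almost everywhere. Therefore
\begin{equation}\label{eq:compare}
|v_1-v_2|\le C|u_0|\,|w_1-w_2|\le C\big||u_1|-|u_2|\big|\qquad\text{a.e.}
\end{equation}
By continuity, $\sgn(|u_2|-|u_1|)$ is nonzero and locally constant on the open set $\{v_1\ne v_2\}$. There it equals $\sgn(w_1-w_2)$ a.e. It follows that the field $Q=\sgn(|u_2|-|u_1|)(v_1-v_2)$ is Lipschitz, and that
\[
\p_t|w_1-w_2|=\sgn(w_1-w_2)(\om_1-\om_2)=\curl Q\qquad\text{a.e.}
\]
Indeed, on $\{v_1=v_2\}$ the gradients of $v_1-v_2$ and $Q$ both vanish a.e. We multiply by $e^{-|x|}$, integrate by parts and use \eqref{eq:compare}:
\[
\frac d{dt}\int e^{-|x|}|w_1-w_2|\le\int e^{-|x|}|Q|\le C\int e^{-|x|}|w_1-w_2| .
\]
Thus $w_1=w_2$ and $v_1=v_2$.
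\end{proof}

\subsection{Radial solutions and blow-up}

For radial data, \eqref{eq:SCL} is one-dimensional, and the outcome is decided by the convexity of its flux.

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
\textbf{The radial equation.} We regard radial functions as functions of $s=|x|^2/2$. With $m(s)=\int_0^s\om_0\,ds'$, we have
\[
v_0=m(s)\,\frac{x^\perp+\kappa x}{|x|^2},\qquad e^{\sigma M}v_0\cdot x^\perp=m(s)f(\sigma),
\]
where $f(\sigma)=e^{-\al\sigma}(\cos\be\sigma+\kappa\sin\be\sigma)$. By uniqueness, $w$ is radial. Hence
\begin{equation}\label{eq:radial}
\om=\p_tw=\p_s\big(mf(w)\big),\qquad b\cdot\nab s=-Mv\cdot x^\perp=-mf'(w).
\end{equation}

\bigbreak
\textbf{The flux.} Let $\sigma_1$ be the first positive zero of $f$. It exists since $\be\ne0$, and it is simple. On $[0,\sigma_1)$, set $\ell=-f'/f$. From $f''+2\al f'+(\al^2+\be^2)f=0$, we get
\[
\ell'=(\ell-\al)^2+\be^2>0,\qquad\ell(0)=\al-\be\kappa>0,\qquad f''=(2\al\ell-\al^2-\be^2)f .
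\]
Thus $f'\le-c<0$ on $[0,\sigma_1]$. Moreover $f''(0)=\al^2-\be^2-2\al\be\kappa$, and if $f''(0)\ge0$, then $f''\ge0$ on $[0,\sigma_1]$.

We claim that $0\le w\le\sigma_1$. The lower bound holds because $\om\ge0$. By \eqref{eq:radial}, $mf(w)=\int_0^s\om\,ds'\ge0$, so $w$ cannot cross $\sigma_1$ where $m>0$. The set $\{m=0\}$ is either the origin, where the claim follows by continuity, or a ball on which $v$ and $w$ vanish.

Since $\om=m'f(w)+mf'(w)\p_sw$, we deduce
\[
|v_0||\nab w|=\sqrt{1+\kappa^2}\;m|\p_sw|\le C(1+\om).
\]
Hence $|\nab v|\le C(1+\om)$. By Theorem~\ref{thm:degenerate}, $\om$ is unbounded if $T_*<\infty$.

\bigbreak
\textbf{The case $f''(0)\ge0$.} By \eqref{eq:radial}, $\div b=-\p_s(mf'(w))$. Evaluating $f$ and its derivatives at $w$, and using $f''/f'\le0$, we find
\[
(\p_t+b\cdot\nab)\om=\om\Big(m'f'+\frac{f''}{f'}(\om-m'f)\Big)\le C\om .
\]
The vorticity is bounded on bounded time intervals, so $T_*=\infty$.

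\bigbreak
\textbf{The case $f''(0)<0$.} Assume that $T_*=\infty$. Choose $s_0$ such that $m=1/(2\pi)$ on $[s_0,\infty)$. In this region,
\begin{equation}\label{eq:burgers}
\p_tw+q(w)\p_sw=0,\qquad q=-\frac{f'}{2\pi}>0,\qquad q'(0)>0 .
\end{equation}
Consider a trajectory of $b$ starting from a point $x\neq0$ where $\om_0>0$. Along it, $\om$ stays positive, and $\dot s=-mf'(w)$ is bounded below by a positive constant. Hence, at some time $t_1$, the function $w(t_1,\cdot)$ is positive somewhere in $(s_0,\infty)$. This function tends to $0$ at infinity. We can thus find $s_1>s_0$ at which $\p_sw(t_1,s_1)<0$ and $w_1=w(t_1,s_1)$ is so small that $q'(w_1)>0$.

The characteristic $s=s_1+q(w_1)(t-t_1)$ of \eqref{eq:burgers} stays in $(s_0,\infty)$ for $t\ge t_1$. Along it, $w=w_1$, and $y=\p_sw$ solves $\dot y=-q'(w_1)y^2$ with $y(t_1)<0$. So $y$ reaches $-\infty$ in finite time, which is a contradiction.
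\end{proof}

\section{The limit $\la\to0$}

In this section, we fix a smooth datum $v_0$ and take $\bar v=v_0$. We let $v=v^\la$ be the global smooth solution for some $\la\in(0,1]$. All constants are now independent of $\la$.

\subsection{A change of unknowns}

We look for a version of the formula $u=e^{wM}u_0$ which survives the diffusion. The diffusion acts only on the gradient part of $v$, so we first add to $u$ a divergence-free correction that restores the full Laplacian. This is in the spirit of the effective viscous flux of compressible fluids \cite{H}. Define $w$, $W$ and $\eta$ by
\begin{equation}\label{eq:unknowns}
\p_tw-\la\Delta w=\om,\quad w|_{t=0}=0,\qquad W=u+\la\nab^\perp w=e^{wM}(u_0+\eta).
\end{equation}
Then $w,\eta\in C^1([0,\infty);H^k)$ for all $k$, and $\eta|_{t=0}=0$.

\begin{lemma}\label{lem:system}
Set $y=u_0+\eta$ and $r=\nab(a^{-1}\bar\zeta+z\cdot\nab h)+\nab^\perp\bar\om$. Then
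\begin{equation}\label{eq:system}
\p_tw=\curl\big(e^{wM}(u_0+\eta)-\Psi\big),\qquad\p_t\eta-\la\Delta\eta=\la\mathcal N,
\end{equation}
where
\[
\mathcal N=(\Id-e^{-wM})\Delta u_0+e^{-wM}\big(r-\om M\nab^\perp w\big)+2M(\nab w\cdot\nab)y+|\nab w|^2M^2y .
\]
\end{lemma}

\begin{proof}
The first equation follows from $\curl(W-\Psi)=\om+\la\Delta w$. For the second, we use
\[
a^{-1}\zeta=\div z+z\cdot\nab h+a^{-1}\bar\zeta,\qquad\nab\div z=\Delta z-\nab^\perp(\om-\bar\om),
\]
to write \eqref{eq:PDE} as
\[
(\p_t-\la\Delta)z=-\la\nab^\perp\om+\om Mu+\la r .
\]
Since $W=u_0+z+\la\nab^\perp w$, the term $\la\nab^\perp\om$ cancels in the equation for $W$:
\[
(\p_t-\la\Delta)W=\om MW+\la\big(r-\Delta u_0-\om M\nab^\perp w\big).
\]
On the other hand, differentiating $W=e^{wM}y$ and using \eqref{eq:unknowns},
\[
e^{-wM}(\p_t-\la\Delta)W=(\p_t-\la\Delta)\eta+\om My-\la\big(\Delta u_0+2M(\nab w\cdot\nab)y+|\nab w|^2M^2y\big).
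\]
We compare the two identities, noting that $e^{-wM}\om MW=\om My$.
\end{proof}

\subsection{Uniform estimates and convergence}

\begin{prop}\label{prop:uniform}
Let $A,T>0$ and $T'\le T$. Assume that
\begin{equation}\label{eq:bootstrap}
\|w\|_{W^{1,\infty}}+\|\eta\|_{W^{1,\infty}}+\|z\|_{W^{1,\infty}}\le A\qquad\text{on }[0,T'] .
\end{equation}
Then, for each integer $k\ge3$, there exists $C$ independent of $\la$ and $T'$ such that
\[
\|w\|_{H^k}\le C,\qquad\|\eta\|_{H^k}\le C\la\qquad\text{on }[0,T'] .
\]
\end{prop}

\begin{proof}
We use the inequalities recalled in the appendix to estimate
\[
\mathcal E=1+\|w\|_{H^k}^2+\|\om\|_{H^{k-1}}^2+\la^{-1}\|\eta\|_{H^k}^2 .
\]

\textbf{Estimates on $z$ and $\om$.} By \eqref{eq:moser} and $\la\le1$, we have $\|W-u_0\|_{H^k}^2\le C\mathcal E$. Now $\div z=\div(W-u_0)$ and $\curl z=\om-\bar\om$, while $\|z\|_{L^2}\le C$ by \eqref{eq:energy0}. Hence $\|z\|_{H^k}^2\le C\mathcal E$. The transport estimate \eqref{eq:transport} then gives
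\[
\frac d{dt}\|\om\|_{H^{k-1}}^2\le C\mathcal E .
\]

\bigbreak
\textbf{Estimate on $\eta$.} Since $\om=\bar\om+\curl z$, the source $\mathcal N$ is a smooth function of $x$, of $w,\eta,z$, and of their first derivatives. When these unknowns vanish, it equals $\nab(a^{-1}\bar\zeta)+\nab^\perp\bar\om\in H^\infty$. By \eqref{eq:moser} and \eqref{eq:bootstrap},
\begin{equation}\label{eq:N}
\|\mathcal N\|_{H^{k-1}}^2\le C\big(1+\|w\|_{H^k}^2+\|\eta\|_{H^k}^2+\|z\|_{H^k}^2\big)\le C\mathcal E .
\end{equation}
We take the $H^k$ scalar product of the heat equation in \eqref{eq:system} with $2\eta/\la$:
\[
\frac1\la\frac d{dt}\|\eta\|_{H^k}^2+2\|\nab\eta\|_{H^k}^2\le2\|\mathcal N\|_{H^{k-1}}\|\eta\|_{H^{k+1}} .
\]
It follows that
\[
\frac1\la\frac d{dt}\|\eta\|_{H^k}^2+\|\eta\|_{H^{k+1}}^2\le C\mathcal E .
\]
The dissipation on the left carries no factor $\la$.

\bigbreak
\textbf{Estimate on $w$.} As in \eqref{eq:quasilinear}, the first equation of \eqref{eq:system} reads
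\[
\p_tw+JMW\cdot\nab w=G(x,w)+\curl(e^{\sigma M}\eta)\big|_{\sigma=w}.
\]
By \eqref{eq:moser}, the $H^k$ norm of the right-hand side is at most $C(\mathcal E^{1/2}+\|\eta\|_{H^{k+1}})$. By \eqref{eq:bootstrap}, $\nab W$ and $\nab w$ are bounded. We apply $\p^\gamma$ with $|\gamma|\le k$ and split $W=u_0+(W-u_0)$. The commutator with $u_0\in C_b^\infty$ is bounded in $L^2$ by $C\|w\|_{H^k}$. By \eqref{eq:commutator}, the other one is bounded by $C(\|w\|_{H^k}+\|W-u_0\|_{H^k})$. Therefore
\[
\frac d{dt}\|w\|_{H^k}^2\le C\mathcal E+C\mathcal E^{1/2}\|\eta\|_{H^{k+1}}\le C\mathcal E+\|\eta\|_{H^{k+1}}^2 .
\]

\bigbreak
\textbf{Conclusion.} Summing the three estimates gives $\dot{\mathcal E}\le C\mathcal E$. Since $\mathcal E(0)$ does not depend on $\la$, we get $\mathcal E\le C$. This holds for every $k$, so \eqref{eq:N} at order $k+1$ bounds $\mathcal N$ in $H^k$. Duhamel's formula then yields $\|\eta(t)\|_{H^k}\le\la\int_0^t\|\mathcal N\|_{H^k}\le C\la$.
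\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $w^0$ be the solution of \eqref{eq:SCL}, and set
\[
A=1+\sup_{[0,T]}\big(\|w^0\|_{W^{1,\infty}}+\|v^0-v_0\|_{W^{1,\infty}}\big).
\]
Let $T'\in(0,T]$ be the largest time for which \eqref{eq:bootstrap} holds. By \eqref{eq:SCL} and \eqref{eq:system}, the difference $\delta=w-w^0$ solves the linear scalar transport equation
\[
\p_t\delta=\curl(\delta P)+\curl(e^{wM}\eta),\qquad P=\int_0^1Me^{(w^0+\sigma\delta)M}u_0\,d\sigma,
\]
with $\delta|_{t=0}=0$. By Proposition~\ref{prop:uniform}, on $[0,T']$, the field $P$ is bounded in every $W^{k,\infty}$ and the last term is $O(\la)$ in every $H^k$. The $H^k$ energy estimate gives $\|\delta\|_{H^k}\le C\la$. Since
\[
v-v^0=\big(e^{wM}-e^{w^0M}\big)u_0+e^{wM}\eta-\la\nab^\perp w=\delta P+e^{wM}\eta-\la\nab^\perp w,
\]
we obtain $\|v-v^0\|_{H^k}\le C\la$ on $[0,T']$, for every $k$.

Taking $k=3$, we see that the left-hand side of \eqref{eq:bootstrap} is at most $A-1+C\la$ on $[0,T']$. If $\la$ is so small that $C\la<1$, continuity in time forces $T'=T$.
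\end{proof}

\appendix

\section{Some Sobolev estimates}

We use the following Moser-type inequalities, see \cite[Chapter 2]{M}. For an integer $k\ge1$ and $|\gamma|\le k$,
\begin{align}
\|f_1f_2\|_{H^k}&\le C\big(\|f_1\|_{L^\infty}\|f_2\|_{H^k}+\|f_1\|_{H^k}\|f_2\|_{L^\infty}\big),\label{eq:product}\\
\|\p^\gamma(f_1f_2)-f_1\p^\gamma f_2\|_{L^2}&\le C\big(\|\nab f_1\|_{L^\infty}\|f_2\|_{H^{k-1}}+\|f_1\|_{H^k}\|f_2\|_{L^\infty}\big).\label{eq:commutator}
\end{align}
If $\Gamma(x,U)$ has bounded derivatives of all orders on $\R^2\times\{|U|\le A\}$ and $\Gamma(\cdot,0)\in H^k$, then
\begin{equation}\label{eq:moser}
\|\Gamma(\cdot,U)\|_{H^k}\le C_{\Gamma,A,k}\big(1+\|U\|_{H^k}\big)\qquad\text{whenever }\|U\|_{L^\infty}\le A .
\end{equation}

Let us apply $\p^\gamma$ to \eqref{eq:omega} and split $b=JM(\Psi+\bar v)+JMz$. The first part is in $C_b^\infty$. For the second, we use \eqref{eq:commutator} at order $k+1$. Since $\om=\bar\om+\curl z$, we obtain
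\begin{equation}\label{eq:transport}
\frac d{dt}\|\om\|_{H^k}^2\le C\big(1+\|\nab z\|_{L^\infty}\big)\big(1+\|z\|_{H^{k+1}}^2\big),
\end{equation}
with $C$ independent of $\la$.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $k\ge2$. Local existence with $z\in L^\infty_tH^{k+1}_x$, and uniqueness in this class, are contained in \cite[Theorems 2(ii) and 3(ii)]{D}. The existence time is bounded below in terms of $\|z(0)\|_{H^{k+1}}$, as the following iteration shows. Given $v$, solve the linear equations \eqref{eq:omega}--\eqref{eq:zeta} for $(\tilde\om,\tilde\zeta)$, with $u$ and $b$ computed from $v$, and set
\[
\tilde v=v_0+\int_0^t\big(\la\nab(a^{-1}\tilde\zeta)+\tilde\om Mu\big).
\]
Then $\curl\tilde v=\tilde\om$ and $\div(a\tilde v)=\tilde\zeta$. By the linear transport and heat estimates, on a time interval depending only on $\|z(0)\|_{H^{k+1}}$ and the fixed coefficients, the map $z\mapsto\tilde z$ preserves a ball of $L^\infty_tH^{k+1}_x$ and is a contraction in $L^\infty_tH^1_x$.

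Set $N_k=1+\|z\|_{L^2}^2+\|\om\|_{H^k}^2+\|\zeta\|_{H^k}^2$, which is comparable to $1+\|z\|_{H^{k+1}}^2$. By \eqref{eq:PDE}, \eqref{eq:zeta} and \eqref{eq:product},
\[
\frac d{dt}\big(\|z\|_{L^2}^2+\|\zeta\|_{H^k}^2\big)\le CN_k+C\|\om u\|_{H^k}^2\le C\big(1+\|z\|_{L^\infty}^2+\|\om\|_{L^\infty}^2\big)N_k .
\]
Adding \eqref{eq:transport}, we get
\begin{equation}\label{eq:Nk}
\dot N_k\le C\big(1+\|z\|_{L^\infty}^2+\|\om\|_{L^\infty}^2+\|\nab z\|_{L^\infty}\big)N_k .
\end{equation}
The factor in parentheses is controlled by $N_2$. Hence the maximal time $T_\la$ does not depend on $k$, and the solution is smooth on $[0,T_\la)$.

Finally, we recall the logarithmic inequality of Beale--Kato--Majda type \cite{BKM},
\[
\|\nab z\|_{L^\infty}\le C\big(1+\|z\|_{L^2}+\|\curl z\|_{L^\infty}+\|\div z\|_{L^\infty}\big)\log\big(e+\|z\|_{H^3}\big).
\]
If $T_\la<\infty$ and the quantity in Lemma~\ref{lem:local} is bounded, then \eqref{eq:Nk} gives $\dot N_2\le CN_2\log(e+N_2)$. So $N_2$ stays bounded and the solution extends beyond $T_\la$, which is a contradiction.
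\end{proof}

\end{document}
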